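\documentclass[11pt]{article}
\title{Iterated zigzags and $4$-chromatic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cqfd}{\hfill \rule{8pt}{9pt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\mbox{\rm al}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\maketitle
{\small \noindent{\bf Keywords:}
colourings, oriented paths, homomorphisms, algebraic length
\newline \noindent {\em AMS Subject Classification:}
05C15, 05C20.}
\smallskip

\begin{abstract}
The {\em iterated zigzag} $Z_{\ell,m}$ is the oriented path obtained from a
single vertex in $\ell$ rounds, each of which replaces every vertex by an
alternating path with $2m$ arcs. Its algebraic length is $\ell$. We show that
$Z_{\ell,\ell}$ maps homomorphically to every digraph that is not
$3$-colourable. The existence of paths with these two properties is the main
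theorem of [J.~Foniok, J.~Ne\v set\v ril, C.~Tardif, Interleaved adjoints of
directed graphs, European J. Combin. 32 (2011), 1018--1024]. Our proof consists
of a colouring argument going back to Minty and one short induction. It uses no
products, adjoint functors or duality theorems, and relies on no outside result.
\end{abstract}

\section{Introduction}
An oriented path, read from left to right, is described by a word in the letters
$+$ (a forward arc) and $-$ (a backward arc). For an integer $m \geq 1$, let $Z$
be the path $({+}{-})^m$. The {\em iterated zigzags} $Z_{\ell,m}$ are defined as
follows: $Z_{0,m}$ is a single vertex, and
$$
\mbox{if} \quad Z_{\ell-1,m} = a_1 a_2 \cdots a_n, \quad \mbox{then} \quad
Z_{\ell,m} = Z\, a_1\, Z\, a_2\, Z \cdots Z\, a_n\, Z .
$$
In other words, the old arcs are kept, and each old vertex is replaced by a copy
of $Z$. For example, $Z_{1,1} = {+}{-}$ and
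$Z_{2,1} = ({+}{-})\,{+}\,({+}{-})\,{-}\,({+}{-})$.

Throughout, paths are oriented paths, homomorphisms are maps that send arcs to
arcs, and $\chi(G)$ is the chromatic number of the graph underlying the digraph
$G$. A {\em walk of type $P$} in $G$ is a homomorphism of the path $P$ to $G$;
its forward and backward {\em steps} correspond to the forward and backward arcs
of $P$. The {\em net length} of a path with $f$ forward and $b$ backward arcs is
$f-b$. The {\em algebraic length} $\al(P)$ is the least $n$ such that $P$ maps
homomorphically to the directed path with $n$ arcs. Equivalently, if we give the
vertices of $P$ integer {\em levels} that increase by $1$ along every arc, then
$\al(P)$ is the highest level minus the lowest.

Foniok, Ne\v set\v ril and Tardif \cite{FNT} proved that for every $\ell$, some
path of algebraic length $\ell$ maps to all digraphs $G$ with $\chi(G) \geq 4$.
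We give a simpler proof, which names the path. In Section~\ref{walks} we find in
any such $G$ a walk that goes mostly forward. In Section~\ref{sinks} we map an
iterated zigzag into this walk, deduce the theorem (Theorem~\ref{main}), and
compare the argument with earlier ones. Section~\ref{size} concerns the size of
the paths.

\section{Walks with few backward steps} \label{walks}
The first lemma is known. It follows from Minty's colouring theorem
\cite{minty}, and a slightly sharper form is \cite[Corollary 8]{FNT}. We prove it
by Minty's method of weighting walks.

\begin{lemma} \label{walk}
If $\chi(G) \geq 4$ and $\ell \geq 1$, then $G$ has a walk with $3\ell$ steps, at
most $\ell$ of which are backward.
\end{lemma}

\smallskip \noindent {\em Proof.}
Suppose not. Give each forward step weight $1$ and each backward step weight
$-2$. Then every walk with $3\ell$ steps has negative weight. Any walk splits
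into such pieces and fewer than $3\ell$ further steps, so its weight is less than
$3\ell$. We may therefore define $h(v)$ as the maximum weight of a walk ending at
$v$ (the walk with no steps is allowed). If $(u,v)$ is an arc, appending one step
to a walk gives $h(v) \geq h(u)+1$ and $h(u) \geq h(v)-2$. Thus
$h(v)-h(u) \in \{1,2\}$, and $h \bmod 3$ is a proper $3$-colouring of $G$, a
contradiction.
\cqfd

\section{Sinks and zigzags} \label{sinks}
A {\em sink} is a vertex with no out-neighbour. The idea of the next proof is
that deleting the sinks of a path costs at most one unit of net length, and that
one round of zigzags can pass through all the deleted sinks.

\begin{lemma} \label{zigzag}
Let $m \geq 1$ and $\ell \geq 0$. If a path $P$ has at most $m$ backward arcs and
net length at least $\ell$, then there is a homomorphism of $Z_{\ell,m}$ to $P$.
\end{lemma}

\smallskip \noindent {\em Proof.}
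We use induction on $\ell$, the case $\ell = 0$ being trivial. For $\ell \geq 1$,
form a path $P'$ from $P$ by deleting all sinks and identifying the two
neighbours of each inner sink. An inner sink takes away one forward and one
backward arc, a sink at the left end takes away one backward arc, and a sink at
the right end takes away one forward arc. Hence $P'$ has at most $m$ backward
arcs and net length at least $\ell-1$, and there is a homomorphism
$\phi: Z_{\ell-1,m} \lra P'$.

The arcs of $P'$ are arcs of $P$, and its vertices are classes of non-sinks of
$P$. These classes have the following property.
\begin{itemize}
\item[$(*)$] If $u$ and $v$ are in the same class (possibly $u=v$), then $P$ has
a walk of type $Z$ from $u$ to $v$.
\end{itemize}
Indeed, the subpath from $u$ to $v$ has type $({+}{-})^j$, and $j \leq m$ because
$P$ has at most $m$ backward arcs. As $v$ is not a sink, we can complete the walk
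by going from $v$ to an out-neighbour and back $m-j$ times.

Now $Z_{\ell,m}$ consists of a copy $Z_x$ of $Z$ for each vertex $x$ of
$Z_{\ell-1,m}$, and of the old arcs, which are pairwise disjoint and link
consecutive copies. Send each old arc to its image under $\phi$, regarded as an
arc of $P$. This places both ends of each $Z_x$ in the class $\phi(x)$, except
for the first and last vertices of $Z_{\ell,m}$, which we place anywhere in the
required classes. By $(*)$, the map extends to a homomorphism on every $Z_x$,
hence on $Z_{\ell,m}$.
\cqfd

\smallskip
We can now prove the main theorem.

\begin{theorem}[\cite{FNT}, Theorem 13] \label{main}
For each integer $\ell \geq 0$, some path $Q_\ell$ with $\al(Q_\ell) = \ell$ maps
homomorphically to all digraphs $G$ with $\chi(G) \geq 4$.
\end{theorem}

\smallskip \noindent {\em Proof.}
Let $Q_0$ be a single vertex, and put $Q_\ell = Z_{\ell,\ell}$ for $\ell \geq 1$.
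Each round of the construction replaces a vertex of level $i$ by a zigzag on the
levels $i$ and $i+1$. So the lowest level stays fixed and the highest rises by
one, whence $\al(Q_\ell) = \ell$.

Let $\ell \geq 1$ and $\chi(G) \geq 4$. Lemma~\ref{walk} gives a homomorphism
$P \lra G$, where $P$ is a path with at most $\ell$ backward arcs and at least
$2\ell$ forward arcs. Lemma~\ref{zigzag} gives a homomorphism $Q_\ell \lra P$.
Their composition maps $Q_\ell$ to $G$.
\cqfd

\smallskip
Theorem~\ref{main} answers a question from the work of Ne\v set\v ril and Tardif
on colouring bounds obtained from forbidden paths; see \cite{NT2,NT3} and the
account in \cite[Section 4]{FNT}. The proof in \cite{FNT} obtains a finite family
of paths, like those of Lemma~\ref{walk}, as the obstructions of an interleaved
adjoint of a transitive tournament. It finds $Q_\ell$ by applying the
multiplicativity of directed paths \cite{NP} and a path duality theorem to the
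categorical product of this family, and it concludes by means of the duals of
trees \cite{NT1}.

That proof can be shortened with known tools. As its authors observe, Minty's
theorem supplies the family, and one can avoid the duals by composing
homomorphisms. The difficulty that remains is to find one path of algebraic
length $\ell$ that maps to all members of the family. This is the role of the
multiplicativity theorem, or alternatively of the lemma of H\"aggkvist, Hell,
Miller and Neumann Lara \cite{HHMN} on common preimages of paths (stated in
\cite[Lemma 3.2]{bulin}). Lemma~\ref{zigzag} replaces these results. Since the
preimage is written down in advance, the targets can be treated one at a time,
and there is no need to traverse several paths simultaneously.

The closest precedent for the induction step is the ``sproink'' construction of
Foniok and Tardif \cite{FT}, which describes the obstructions of arc graphs. In
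their terminology $Z_{\ell,m}$ is a sproink of $Z_{\ell-1,m}$. Up to pendant
arcs, $P'$ is the image of $P$ under the left adjoint of the arc graph
construction, and our lifting of $\phi$ parallels the proof of
\cite[Theorem 3]{FT}. What we add is that a bound on the number of backward arcs
survives the passage from $P$ to $P'$. One fixed zigzag therefore serves at every
vertex, in every round, and for every target.

\section{The size of the paths} \label{size}
The iterated zigzags also have a description without recursion.

\begin{remark} \label{digits}
Put $N = 2m+1$. Then $Z_{\ell,m}$ is the path on $0, 1, \ldots, N^\ell-1$ in
which the edge between two consecutive integers is directed towards the one with
more odd digits in base $N$.
\end{remark}
Indeed, a round replaces the vertex $x$ by the vertices $Nx+d$ with
$0 \leq d \leq 2m$, and the level of $Nx+d$ is that of $x$, increased by one when
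$d$ is odd. So the level of a vertex is its number of odd digits.

In particular $Q_\ell$ has $(2\ell+1)^\ell$ vertices, whereas the order of the
product used in \cite{FNT} is doubly exponential in $\ell$. For $\ell \geq 1$ we
may also stop $Q_\ell$ at the vertex whose $\ell$ digits all equal $1$. This
subpath has $((2\ell+1)^\ell-1)/(2\ell)$ arcs and runs from the lowest level to
the highest. Thus Theorem~\ref{main} holds with a path whose net length and
algebraic length both equal $\ell$.

Foniok, Ne\v set\v ril and Tardif ask whether the number of arcs of such paths
must grow exponentially with $\ell$. Our construction gives the upper bound
$2^{O(\ell \log \ell)}$, and does not decide that question.

\end{document}
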